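\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Avoidance and direction of invasion]{Bistable fronts for competitive
systems with large cross-diffusion: existence and non-uniqueness of the invader}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With linear diffusion, a bistable Lotka--Volterra competition system has a unique
travelling front, whose direction designates the invading species. We ask what
remains of this theorem in the Shigesada--Kawasaki--Teramoto model. For every
choice of the other coefficients in the bistable range, we prove that a front
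exists when the two cross-diffusion rates are in a fixed proportion and their sum
is large. Its limiting speed does not depend on the competition rates. Uniqueness,
on the other hand, is false: under an explicit condition, the same system has two
fronts which travel in opposite directions.
\end{abstract}

\maketitle

\section{Introduction}

Competing populations affect each other's movement as well as each other's growth.
The standard model for this effect is due to Shigesada, Kawasaki and Teramoto
\cite{SKT}. On the line, with carrying capacities scaled to $1$, it reads
\begin{equation}\label{eq:skt}
\begin{cases}
\partial_t u=\partial_{xx}\big[(d_1+s_1u+a_1v)u\big]+r_1u(1-u-k_1v),\\
\partial_t v=\partial_{xx}\big[(d_2+s_2v+a_2u)v\big]+r_2v(1-v-k_2u).
\end{cases}
\end{equation}
The cross-diffusion rate $a_i$ measures how strongly species $i$ avoids its
competitor. When $k_1,k_2>1$, both states $(1,0)$ and $(0,1)$ are stable. The
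outcome of the competition is then usually read from a travelling front connecting
them. Does such a front exist? Is its direction determined by the coefficients?

For linear diffusion ($a_i=s_i=0$), both answers are positive. By the work of
Gardner \cite{Gardner} and Kan-on \cite{KanOn95}, there is a monotone front, unique
up to translation. Later research has concentrated on the sign of its speed. It was
found by Girardin and Nadin \cite{GN} in the limit of infinite competition, and
recently by Kenne \cite{Kenne} for all species which differ only by their diffusion
rates; see also Ma, Xiao and Zhou \cite{MXZ}.

This theory rests on the comparison principle, which cross-diffusion destroys, and
much less is known for \eqref{eq:skt}. Wu and X.~Zhao \cite{WZ05} and Wu and
Y.~Zhao \cite{WZ10} constructed stable waves with a transition layer when one of the
rates $d_i$ is small. Girardin and Hilhorst \cite{GH} characterized the infinite
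competition limit for a large class of strongly coupled systems, but the existence
of fronts is an assumption in their work. For a related model, the simulations of
Potts and Petrovskii \cite{PP} show that movement responses can change the
invader. As far as we know, no existence theorem covers the whole bistable range
with arbitrary $d_i$ and large cross-diffusion, and it has not been decided whether
the speed is unique.

Yet large cross-diffusion is the regime in which steady states are best
understood. Lou and Ni \cite{LN} derived the limiting systems when one rate $a_i$
goes to infinity. Kan-on \cite{KanOn20} and Kuto \cite{Kuto} did so when both rates
go to infinity in a fixed proportion. We study fronts in these two limits.

Two opposite guesses can be made. A species which avoids its competitor gives up
ground, so it should lose. But avoidance makes it very motile inside the territory
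of the competitor, and motility is an advantage, so it should win. We will see that
there is always a front which agrees with the first guess, and that a second front
may agree with the other one.

Section~\ref{sec:main} states the results. Section~\ref{sec:seg} defines the
limiting speed. Sections~\ref{sec:two} and~\ref{sec:one} construct fronts under
mutual and one-sided avoidance respectively. The second front is obtained in
Section~\ref{sec:fast}.

\section{Setting of the problem and main theorems}\label{sec:main}

\subsection{Model}

\subsubsection{Coefficients}
The numbers $d_i>0$, $r_i>0$, $s_i\ge0$ and $k_i>1$ are arbitrary and fixed. Only
$a_1,a_2\ge0$ vary. We set $\phi_i(y)=d_iy+s_iy^2$ and
\begin{align*}
U&=\phi_1(u)+a_1uv, & f(u,v)&=r_1u(1-u-k_1v),\\
V&=\phi_2(v)+a_2uv, & g(u,v)&=r_2v(1-v-k_2u).
\end{align*}
The minimal speed at which species $i$ invades an empty habitat is (see
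Section~\ref{sec:seg})
\[
c_i^*=2\sqrt{r_id_i}\quad\text{if }s_i\le d_i,\qquad
c_i^*=(d_i+s_i)\sqrt{r_i/s_i}\quad\text{if }s_i\ge d_i .
\]

\subsubsection{Travelling fronts}
A \emph{front} with speed $c$ is a pair of positive smooth functions of $\xi=x-ct$
such that
\begin{equation}\label{eq:tw}
\begin{cases}
U''+cu'+f(u,v)=0&\text{in }\R,\\
V''+cv'+g(u,v)=0&\text{in }\R,\\
(u,v)(-\infty)=(1,0),\quad (u,v)(+\infty)=(0,1).
\end{cases}
\end{equation}
The invader is $u$ if $c>0$ and $v$ if $c<0$. The map $(u,v)\mapsto(U,V)$ has a
positive Jacobian on $[0,\infty)^2$, so continuous nonnegative solutions in the
sense of distributions are smooth.

\subsection{``The timid species retreats'' theorem}

\begin{thm}\label{thm:exist}
Let $\beta_1,\beta_2\ge0$ with $\beta_1+\beta_2=1$, and let
$(a_1,a_2)=\Lambda(\beta_1,\beta_2)$. For every sufficiently large $\Lambda$ there
is a front, with a speed $c(\Lambda)$ which converges as $\Lambda\to+\infty$. The
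limit $c_\beta$ has the following properties:
\begin{enumerate}
\item it does not depend on $k_1$ and $k_2$;
\item it increases continuously from $-c_2^*$ to $c_1^*$ as $\beta_2$ goes from $0$
to $1$;
\item it has the sign of $\beta_2^2\,r_1(d_1+s_1)-\beta_1^2\,r_2(d_2+s_2)$.
\end{enumerate}
If $\beta_2=0$, these fronts satisfy $\max u>1$, so they are not monotone.
\end{thm}

\begin{rem}
The threshold for $\Lambda$ depends on $\beta$ and on the fixed coefficients.
However good a competitor $u$ is, it retreats along these fronts if it is timid
enough. When $a_2=0$, the species $v$ advances almost as fast as in an empty
habitat.
\end{rem}

\subsection{``Two-way invasion'' theorem}

\begin{thm}\label{thm:two}
Assume that $a_2=0$ and
\begin{equation}\label{eq:LN}
3k_1+\frac1{k_2}<4 .
\end{equation}
There are constants $0<\sigma_1<\sigma_2$ such that, for every sufficiently large
$a_1$, problem \eqref{eq:tw} has two fronts whose speeds satisfy
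\[
c_-<0<c_+,\qquad \lim_{a_1\to+\infty}c_-=-c_2^*,\qquad
\sigma_1\sqrt{a_1}\le c_+\le\sigma_2\sqrt{a_1}.
\]
\end{thm}

\begin{rem}
The two fronts have the same limits at $\pm\infty$, so they are not mirror images.
Thus even the sign of the speed is not a function of the coefficients. For every
$k_2>1$, condition \eqref{eq:LN} holds on an interval of values $k_1>1$; one
example is $(k_1,k_2)=(1.1,\,2)$. The same condition, usually written
$A>(B+3C)/4$, occurs in the study of spiky steady states \cite{LNY,WX}.
\end{rem}

\subsection{Elementary tools}

The letter $C$ denotes positive constants which, unless otherwise stated, do not
depend on the cross-diffusion rates. We write $y^\pm=\max(\pm y,0)$, and $\Pi_I$ is
the projection of $\R$ onto a compact interval $I$. The equation for species $i$
alone is
\begin{equation}\label{eq:single}
\phi_i(y)''-\sigma y'+r_iy(1-y)=0 .
\end{equation}

\begin{lem}\label{lem:tools}
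\begin{enumerate}
\item[(a)] A bounded solution of \eqref{eq:single} on $\R$ with $\inf y>0$ is equal
to $1$.
\item[(b)] Let $X$ and $J$ be bounded on a half-line, with $X'=J-cy$ and
$J'\ge\kappa y\ge0$ for some $c\in\R$ and $\kappa>0$. On a right half-line,
$\kappa\int_\xi^{\infty}y\le-J(\xi)$. On a left half-line,
$\kappa\int_{-\infty}^\xi y\le J(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A suitable limit of translates of $y$ attains the value $\sup y$, and the
equation gives $\sup y\le1$. Likewise $\inf y\ge1$.

(b) The function $J$ has a finite limit at the infinite end, and $y$ is integrable.
This limit is $0$ because $X$ is bounded. It remains to integrate $J'\ge\kappa y$.
\end{proof}

For bounded continuous functions $A_0,A_1$, let $\mathcal R(A_0+A_1')$ be the
bounded solution of $-W''+W=A_0+A_1'$, given by convolution with
$\frac12e^{-|\xi|}$. Its $C^1$ norm is at most
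$C(\|A_0\|_\infty+\|A_1\|_\infty)$. On uniformly bounded data, $\mathcal R$ is
continuous for locally uniform convergence. We always give $C(\R)$ this topology.
By the Schauder--Tychonoff theorem, a continuous map from a nonempty closed convex
subset of $C(\R)^2\times\R$ into itself has a fixed point if its image is uniformly
bounded and uniformly Lipschitz.

\section{Segregated problem}\label{sec:seg}

The limiting speed is obtained by matching the fluxes of two half-line problems.
This device comes from the infinite competition limit, see \cite{GN} for linear
diffusion and \cite{GH} for nonlinear diffusion. Here the cross-diffusion rates take
the place of the competition rates.

In the variables $y$ and $p=\phi_i(y)'$, equation \eqref{eq:single} has a saddle at
$(1,0)$. One branch of its stable manifold is a graph $p=p_\sigma(y)>0$ over
$0<y<1$, with
\begin{equation}\label{eq:phase}
\frac{dp_\sigma}{dy}=\sigma-\frac{F(y)}{p_\sigma},\qquad
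F(y)=r_iy(1-y)(d_i+2s_iy).
\end{equation}
We set $\gamma_i(\sigma)=p_\sigma(0^+)$.

\begin{lem}\label{lem:gamma}
The function $\gamma_i$ is continuous and strictly decreasing on
$(-\infty,c_i^*]$. Moreover $\gamma_i(c_i^*)=0$ and
$\gamma_i(0)^2=r_i(d_i+s_i)/3$.
\end{lem}

\begin{proof}
Equation \eqref{eq:phase} also describes the travelling waves of
$\partial_ty=\partial_{xx}y+F(y)$. Hence $\gamma_i(\sigma)=0$ exactly when the
latter equation has a monotone front with speed $\sigma$. For this cubic $F$,
Hadeler and Rothe \cite{HR} proved that this happens if and only if
$\sigma\ge c_i^*$. For $\sigma<\tau$, subtracting the two equations
\eqref{eq:phase} gives
\[
p_\sigma(y)-p_\tau(y)=(\tau-\sigma)\int_y^1
\exp\Big(-\int_y^t\frac{F}{p_\sigma p_\tau}\Big)\,dt .
\]
So $\gamma_i$ is $1$-Lipschitz, and strictly decreasing where it is positive.
Finally $\gamma_i(0)^2=2\int_0^1F$.
\end{proof}

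\begin{cor}\label{cor:speed}
The equation
\begin{equation}\label{eq:match}
\beta_2\gamma_1(c)=\beta_1\gamma_2(-c)
\end{equation}
has a unique solution $c_\beta\in[-c_2^*,c_1^*]$. It satisfies (1), (2) and (3) of
Theorem~\ref{thm:exist}.
\end{cor}

\begin{proof}
On this interval, $\gamma_2(-c)/\gamma_1(c)$ increases strictly and continuously
from $0$ to $+\infty$. Its value at $c=0$ is given by Lemma~\ref{lem:gamma}.
\end{proof}

\section{Fronts under mutual avoidance}\label{sec:two}

In this section $\beta_1,\beta_2>0$. We use the quantities
\[
w=\frac U{\beta_1}-\frac V{\beta_2},\quad
m=\min\Big(\frac U{\beta_1},\frac V{\beta_2}\Big),\quad
B=\frac u{\beta_1}-\frac v{\beta_2},\quad
H=\frac f{\beta_1}-\frac g{\beta_2}.
\]
As in \cite{KanOn20,Kuto}, the cross-diffusion terms cancel in
$w=\phi_1(u)/\beta_1-\phi_2(v)/\beta_2$. A front satisfies
\begin{equation}\label{eq:w}
w'=j-cB,\qquad j'=-H
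\end{equation}
for some function $j$.

Each level set of $w$ in $[0,\infty)^2$ is a curve which starts on an axis, where
$m=0$, and along which $u$, $v$ and $m$ increase to infinity. Therefore
$(u,v)\mapsto(w,m)$ is a homeomorphism onto $\R\times[0,\infty)$. The pair
corresponding to $(w,0)$ is
\[
u^0(w)=\phi_1^{-1}(\beta_1w^+),\qquad v^0(w)=\phi_2^{-1}(\beta_2w^-).
\]
Let $B_0(w)$ and $H_0(w)$ be the values of $B$ and $H$ at this pair. They are
continuous, and smooth on $(-\infty,0]$ and on $[0,\infty)$.

If $w$ stays bounded and $m\le\Lambda$, then
\begin{equation}\label{eq:close}
|u-u^0(w)|+|v-v^0(w)|\le C\sqrt{m/\Lambda}.
\end{equation}
Indeed, $uv\le m/\Lambda\le1$, so $u$ and $v$ are bounded. If for instance $w\ge0$,
then $v\le Cu$, hence $v\le C\sqrt{uv}$, and
$\phi_1(u)-\phi_1(u^0)=\beta_1\phi_2(v)/\beta_2$.

\subsection{Linearization at the segregated front}

Since $-c_2^*<c_\beta<c_1^*$, equation \eqref{eq:single} has increasing solutions
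$y_i$ on $[0,\infty)$ going from $0$ to $1$, with $\sigma=c_\beta$ for $i=1$ and
$\sigma=-c_\beta$ for $i=2$. Let
\[
w_0(\xi)=\frac{\phi_1(y_1(-\xi))}{\beta_1}\quad(\xi\le0),\qquad
w_0(\xi)=-\frac{\phi_2(y_2(\xi))}{\beta_2}\quad(\xi\ge0).
\]
By \eqref{eq:match}, $w_0$ is $C^1$ and $w_0'<0$. The function
$j_0=w_0'+c_\beta B_0(w_0)$ satisfies $j_0'=-H_0(w_0)$. For $\xi\ne0$ we put
$b=B_0'(w_0)>0$ and $h=H_0'(w_0)$. We also set
$\|e\|_*=\sup_\xi\int_\xi^{\xi+1}|e|$.

\begin{lem}\label{lem:linear}
For every bounded measurable $e=(e_1,e_2)$, there are unique bounded Lipschitz
functions $\psi,\zeta$ and a unique $\tau\in\R$ such that
\[
\psi'=\zeta-c_\beta b\psi-\tau B_0(w_0)+e_1,\qquad
\zeta'=-h\psi+e_2,\qquad\psi(0)=0 .
\]
They satisfy $\|\psi\|_\infty+\|\zeta\|_\infty+|\tau|\le C\|e\|_*$. Bounded
pointwise convergence of $e$ implies locally uniform convergence of
$(\psi,\zeta,\tau)$.
\end{lem}

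\begin{proof}
The matrix of the homogeneous system has trace $-c_\beta b$ and determinant $h$. It
converges at $\pm\infty$, and the limits of $h$ are negative. So the system has an
exponential dichotomy on each half-line \cite{Coppel}, and its bounded solutions
there are the multiples of $(w_0',j_0')$.

Since $w_0'(0)\neq0$, for given $(\tau,e)$ there is on each half-line a unique
bounded solution with $\psi(0)=0$. It is given by an exponentially decaying Green
kernel and is bounded by $C(|\tau|+\|e\|_*)$. We must choose $\tau$ so that the
jump $\zeta(0^+)-\zeta(0^-)$ vanishes. This jump is linear in $(\tau,e)$, so all
the assertions follow if it is nonzero for $\tau=1$ and $e=0$.

In that case, let $\mathcal E(\xi)=\exp(c_\beta\int_0^\xi b)$ and
$W=(\zeta-B_0(w_0))w_0'-\psi j_0'$. Differentiation gives
\[
(\mathcal EW)'=-\mathcal E\,b\,(w_0')^2\qquad(\xi\ne0).
\]
At each infinity, the two limiting eigenvalues have opposite signs and their sum is
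the limit of $-c_\beta b$. Hence $\mathcal Ew_0'$, $\mathcal Ej_0'$ and
$\mathcal EW$ tend to $0$. Integrating over both half-lines,
\[
\big(\zeta(0^+)-\zeta(0^-)\big)w_0'(0)=\int_\R\mathcal E\,b\,(w_0')^2>0 .\qedhere
\]
\end{proof}

\subsection{Truncated problem}

Let $\delta=\Lambda^{-1/10}$. Let $\mathcal K$ be the set of
$(\psi,m,\tau)\in C(\R)^2\times\R$ such that
\[
|\psi|\le\delta,\qquad0\le m\le\Lambda^{3/4},\qquad|\tau|\le\delta .
\]
Given such a triple, put $w=w_0+\psi$ and $c=c_\beta+\tau$, let $(u,v)$ correspond
to $(w,m)$, and set
\[
e_1=c_\beta b\psi-c\big(B-B_0(w_0)\big),\qquad e_2=h\psi-\big(H-H_0(w_0)\big).
\]
By \eqref{eq:close} and Taylor's formula, $|e|\le C(\delta^2+\Lambda^{-1/8})$ where
$|w_0|>\delta$. The remaining set is an interval of length $O(\delta)$, on which
$|e|\le C\delta$. Thus $\|e\|_*=o(\delta)$.

Let $(\tilde\psi,\zeta,\tilde\tau)$ be given by Lemma~\ref{lem:linear}, and let
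\[
X=\mathcal R\Big(m+w^++\frac{cu'+f(u,v)}{\beta_1}\Big),\qquad
\tilde m=\Pi_{[0,\Lambda^{3/4}]}\big(X-(w_0+\tilde\psi)^+\big).
\]
For large $\Lambda$, the map $(\psi,m,\tau)\mapsto(\tilde\psi,\tilde m,\tilde\tau)$
sends $\mathcal K$ continuously into a uniformly Lipschitz subset of $\mathcal K$.
It has a fixed point, which we consider from now on.

At this fixed point, \eqref{eq:w} holds with $j=j_0+\zeta$, and $|j|\le C$. Put
\[
Y=X-w,\quad\rho=\min(X,Y)-m,\quad
J_1=X'+\frac{cu}{\beta_1},\quad J_2=Y'+\frac{cv}{\beta_2}.
\]
Then $m$ is the projection of $\min(X,Y)$ onto $[0,\Lambda^{3/4}]$. We have
$U/\beta_1=X-\rho$, $V/\beta_2=Y-\rho$ and
\begin{equation}\label{eq:J12}
J_1'=\rho-\frac f{\beta_1},\qquad J_2'=\rho-\frac g{\beta_2},\qquad J_1-J_2=j .
\end{equation}
So the differential equations of \eqref{eq:tw} hold as soon as $\rho=0$.

\subsection{Removal of the truncation}

\begin{lem}
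$\min(X,Y)\ge0$, and therefore $\rho\ge0$.
\end{lem}

\begin{proof}
Otherwise, for small $\eta>0$, the function $\min(X,Y)+\eta\cosh$ has a negative
minimum at some $\xi_0$. Near $\xi_0$ we have $m=0$, so $u=u^0(w)$ and $v=v^0(w)$.
By symmetry we may assume $w(\xi_0)\le0$. Then $X+\eta\cosh$ is minimal at $\xi_0$,
and $\rho(\xi_0)=X(\xi_0)$.

We claim that $u(\xi)=o(|\xi-\xi_0|)$. This is clear if $w(\xi_0)<0$. If
$w(\xi_0)=0$, then $Y+\eta\cosh$ is also minimal at $\xi_0$, so $w'(\xi_0)=0$ and
the claim follows. By \eqref{eq:J12}, $X''(\xi_0)$ exists and equals $X(\xi_0)$.
Hence $(X+\eta\cosh)''(\xi_0)<0$, which is impossible at a minimum.
\end{proof}

\begin{lem}\label{lem:m}
$m\le C\sqrt\Lambda$ and $m(\pm\infty)=0$. In particular $\rho=0$ for large
$\Lambda$.
\end{lem}

\begin{proof}
Since $k_1,k_2>1$, there are $R,\kappa>0$, independent of large $\Lambda$, such
that $-f\ge\kappa u$ on $[R,\infty)$ and $-g\ge\kappa v$ on $(-\infty,-R]$. By
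Lemma~\ref{lem:tools}(b), $J_1$ is nonpositive and nondecreasing on $[R,\infty)$,
while $J_2$ is nonnegative and nondecreasing on $(-\infty,-R]$.

On $[-R,R]$ we have $J_i'\ge-C$, hence $J_1\le C$ and $J_2\ge-C$. Since
$|J_1-J_2|\le C$ everywhere, both fluxes are bounded by $C$ on $[-R,R]$, and then
on $\R$ by monotonicity. Thus $X$, $Y$ and $m$ are $C$-Lipschitz.

Moreover $m\le C\Lambda\min(u,v)$, so Lemma~\ref{lem:tools}(b) gives
\[
\int_{|\xi|\ge R}m\le C\Lambda\Big(\int_R^\infty u+\int_{-\infty}^{-R}v\Big)
\le C\Lambda .
\]
A nonnegative $C$-Lipschitz function with this property tends to $0$ at infinity
and is at most $C\sqrt\Lambda$. For large $\Lambda$ the value $\Lambda^{3/4}$ is
never reached, so $\rho=0$.
\end{proof}

\begin{prop}
Theorem~\ref{thm:exist} holds when $\beta_1,\beta_2>0$.
\end{prop}

\begin{proof}
The pair $(X,J_1)$ solves a linear homogeneous system, because $u$ and $f$ are
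continuous multiples of $X$. At a zero of $X\ge0$ both components would vanish, so
$X$ would vanish identically. This is impossible since $w>0$ near $-\infty$. Hence
$u>0$, and likewise $v>0$.

Since $m(-\infty)=0$, we have $v(-\infty)=0$. By \eqref{eq:w}, every limit of
translates of $u$ at $-\infty$ solves \eqref{eq:single} and is bounded away from
$0$. Lemma~\ref{lem:tools}(a) gives $u(-\infty)=1$. The other end is identical.
Finally $|c-c_\beta|\le\delta$, and Corollary~\ref{cor:speed} applies.
\end{proof}

\section{Fronts under one-sided avoidance}\label{sec:one}

We now take $a_2=0$ and write $a=a_1$. The case $a_1=0$ follows by exchanging the
species and reflecting $\xi$. No linear combination cancels the cross-diffusion
term any more. Instead, we bound $U$ independently of $a$, which gives
$uv=O(1/a)$.

\subsection{Truncated problem}

We write $\sigma=-c$ and $c^*=c_2^*$, and $p_\sigma$ refers to species $2$. Fix
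$\theta\in(0,\frac12)$ such that $v_0=1-\theta>1/k_1$, and put
\begin{gather*}
\kappa=r_1(k_1v_0-1),\qquad\ell=\phi_1(\tfrac14),\qquad
\lambda=\sqrt{r_2/\max(d_2,s_2)},\\
\mu=\tfrac12\min\big(p_{c^*}(v_0),\,r_2d_2\theta/c^*\big),\qquad
\nu=\mu/\phi_2'(1).
\end{gather*}
Note that $c^*=\lambda d_2+r_2/\lambda$ and $\lambda^2s_2\le r_2$. A constant
$M>\ell$ will be fixed in Lemma~\ref{lem:upper}, and we set
$\eta=r_2\theta\ell/(2\lambda M)<c^*$. We then take $a\ge M$ large, and finally $L$
large depending on $a$.

Consider the triples $(\bar U,v,\sigma)\in C(\R)^2\times\R$ such that
\[
0\le\bar U\le M,\qquad0\le v\le1,\qquad v(0)=v_0,\qquad c^*-\eta\le\sigma\le c^* .
\]
For such a triple, define
\[
\hat v(\xi)=\min_{\xi\le y\le0}e^{\nu(\xi-y)}v(y)\quad(\xi\le0),\qquad
\hat v(\xi)=\max(v(\xi),v_0)\quad(\xi\ge0).
\]
On $(-\infty,0]$, the function $e^{-\nu\xi}\hat v$ is nondecreasing and
$\hat v\le e^{\nu\xi}$. Let $u\ge0$ solve $\phi_1(u)+au\hat v=\bar U$. Then
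\begin{equation}\label{eq:small}
u\le M/d_1,\qquad u\hat v\le M/a .
\end{equation}
To exclude the solution $u=0$, we add the source
$S=\min\big(1,(-L-\xi)^+\big)(\ell-\bar U)^+$. Until the truncation is removed, $U$
and $V$ denote
\begin{align*}
U&=\mathcal R\big(\bar U-\sigma u'+f(u,\hat v)+S\big),\\
V&=\mathcal R\big(\phi_2(v)-\sigma v'+g(u,v)\big)+\alpha e^{-|\xi|},
\end{align*}
where $\alpha$ is chosen so that $V(0)=\phi_2(v_0)$. Let
$[V']=V'(0^+)-V'(0^-)=-2\alpha$. The Schauder--Tychonoff theorem gives a fixed point
of the map
\[
(\bar U,v,\sigma)\mapsto\Big(\Pi_{[0,M]}U,\
\phi_2^{-1}\big(\Pi_{[0,\phi_2(1)]}V\big),\
\Pi_{[c^*-\eta,c^*]}\big(\sigma+[V']\big)\Big).
\]

At a fixed point, $U''\le U$ on $\{U<0\}$, $V''=V$ on $\{V<0\}$, and
$V''\ge V-\phi_2(1)$ on $\{V>\phi_2(1)\}$. These three sets are empty by the maximum
principle for bounded functions. So $U\ge0$ and $V=\phi_2(v)$. With the bounded
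function $J=U'-\sigma u$, we get
\begin{gather}
U'=J+\sigma u,\qquad J'=-f(u,\hat v)-S+(U-M)^+\quad\text{in }\R,\label{eq:UJ}\\
V''-\sigma v'+g(u,v)=0\quad\text{in }\R\setminus\{0\}.\label{eq:V}
\end{gather}
Uniqueness for \eqref{eq:V} gives $v>0$. The equation for $\sigma$ means that
\begin{equation}\label{eq:alt}
[V']>0\ \Longrightarrow\ \sigma=c^*,\qquad
[V']<0\ \Longrightarrow\ \sigma=c^*-\eta .
\end{equation}
We must prove that $U<M$, $S=0$, $\hat v=v$ and $[V']=0$.

\subsection{Properties of the avoiding species}

\begin{lem}\label{lem:upper}
One can choose $M$, independently of $a$, so that $U<M$.
\end{lem}

\begin{proof}
Fix $N\ge2$ such that $\kappa_1=r_1(N-1)\ge2(c^*)^2/d_1$, and take
$M\ge4\phi_1(N)$. The constants $C_0,C_1,C_2$ below depend neither on $M$ nor on
$a$. Define $\xi_M<0$ by $a\hat v(\xi_M)=M/(4N)$. Since $\hat v\le e^{\nu\xi}$, we
have $\xi_M>-L$ for large $L$, so $S=0$ on $[\xi_M,\infty)$.

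\emph{On $[0,\infty)$.} Here $u\le2$ and $J'\ge\kappa u$, so $J\le0$ by
Lemma~\ref{lem:tools}(b). Either $U'<0$ throughout, or there is a first $y\ge0$
with $U'(y)\ge0$. In the second case $-J(y)\le2c^*$, and for $\xi\ge y$,
\[
U(\xi)-U(y)\le\sigma\int_y^\infty u\le2(c^*)^2/\kappa .
\]
In both cases $U\le U(0)+2(c^*)^2/\kappa$.

\emph{On $[\xi_M,0]$.} Here $u\le M/(a\hat v)\le4Ne^{-\nu(\xi-\xi_M)}$. Since
$J(0)\le0$ and $J'\ge-r_1u$, we get $J\le C_0e^{-\nu(\xi-\xi_M)}$ with
$C_0=4Nr_1/\nu$. Integrating $U'=J+\sigma u$ gives $U\le U(\xi_M)+C_1$.

\emph{On $(-\infty,\xi_M]$.} Where $U\ge M/2$, we have $S=0$ and $u\ge N$, hence
$J'\ge\kappa_1u\ge\kappa_1$. At such points $J\le C_0$, for otherwise $U$ and $J$
would both increase up to $\xi_M$. Also, $U<M/2$ at arbitrarily negative points,
because $J$ is bounded.

Suppose that $U(\xi)>M/2$, and let $y<\xi$ be the last point where $U=M/2$. Then
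$U'(y)\ge0$, so $-J(y)\le\sigma u(y)\le c^*M/(2d_1)$. Consequently
\[
U(\xi)-\frac M2\le\int_y^\xi J^++\frac{c^*}{\kappa_1}\big(J(\xi)-J(y)\big)
\le\frac{C_0^2+c^*C_0}{\kappa_1}+\frac M4 .
\]

Altogether $U\le\frac34M+C_2$ on $\R$, and it suffices to take $M>4C_2$.
\end{proof}

Define $\xi_1<0$ by $k_1\hat v(\xi_1)=\frac12$. Note that
$\xi_1\ge-\nu^{-1}\ln(2k_1)$. The next lemma replaces the monotonicity of $u$.

\begin{lem}\label{lem:lower}
We have $S=0$, $u>0$, $u(-\infty)=1$ and $u(+\infty)=0$. Moreover
\begin{equation}\label{eq:harnack}
u(y)\ge\frac\ell M\,u(\xi)\qquad\text{for all }y\le\xi\le\xi_1 .
\end{equation}
\end{lem}

\begin{proof}
We have $J'\le CU$ and $0\le u\le CU$. At a zero of $U$, also $J=0$, and Gronwall's
lemma would give $U\equiv0$. The source $S$ forbids this. So $U>0$ and $u>0$.

Let $\mathcal O=\{\xi\le\xi_1:U(\xi)<\ell\}$. On this set $u<\frac14$, so
$f(u,\hat v)\ge r_1u/4\ge\omega^2U$, where $\omega^2=r_1/(4(d_1+s_1+a))$. The
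function $\hat v$ is locally Lipschitz and nondecreasing on $(-\infty,0]$. Hence
$u'\le U'/P$ there almost everywhere, with $P=\phi_1'(u)+a\hat v$. By
\eqref{eq:UJ},
\[
U''\le\frac\sigma P\,U'-\omega^2U\qquad\text{a.e. in }\mathcal O .
\]

Suppose that $U'(\xi_0)>0$ at some $\xi_0\in\mathcal O$. By this inequality, $U'>0$
on all of $(-\infty,\xi_0]$. Then $J'\le-S\le-(\ell-U(\xi_0))$ near $-\infty$, which
contradicts the boundedness of $J$. So $U'\le0$ in $\mathcal O$. It follows that
$\mathcal O$ is empty or is an interval ending at $\xi_1$, on which
$U''\le-\omega^2U$. By Sturm comparison its length is at most $\pi/\omega$.
Therefore $S=0$ if $L$ is large.

For $y\le\xi\le\xi_1$ we have shown that
$U(y)\ge\min(\ell,U(\xi))\ge\frac\ell MU(\xi)$. Since $\hat v(y)\le\hat v(\xi)$ and
$\phi_1$ is convex with $\phi_1(0)=0$, this gives \eqref{eq:harnack}.

Near $-\infty$ we have $\ell\le U\le M$ and $\hat v\to0$. Lemma~\ref{lem:tools}(a),
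applied to limits of translates, gives $u\to1$. Near $+\infty$, the function $u$ is
integrable by Lemma~\ref{lem:tools}(b) and is Lipschitz, so $u\to0$.
\end{proof}

\subsection{Properties of the invading species}

\begin{lem}\label{lem:right}
For large $a$, we have $v\ge v_0$ on $[0,\infty)$ and $v(+\infty)=1$. Moreover
$V'(0^+)-p_\sigma(v_0)\to0$ as $a\to+\infty$.
\end{lem}

\begin{proof}
On $[0,\infty)$ we have $k_2u<\theta$ by \eqref{eq:small}, so $g>0$ where
$v\le v_0$. If $v\le v_0$ and $v'\le0$ at some point, then by \eqref{eq:V} the
function $V$ is decreasing and strictly concave from there on. It then becomes
negative, which is absurd. So $v\ge v_0$, and Lemma~\ref{lem:tools}(a) gives
$v(+\infty)=1$.

Let $a\to+\infty$. Up to extraction, $\sigma\to\sigma_0$ and $v$ converges in
$C^1_{\rm loc}([0,\infty))$ to a solution $y$ of \eqref{eq:single} with $y(0)=v_0$
and $v_0\le y\le1$. The same concavity argument gives $y'>0$ where $y<1$. Hence $y$
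tends to $1$, and $\phi_2(y)'(0)=p_{\sigma_0}(v_0)$.
\end{proof}

We will use the functions $q=V'/v$ and $Z=V'-\sigma v+\lambda V$. For $\xi\neq0$,
\begin{gather}
q'=\frac{\sigma q-q^2}{\phi_2'(v)}-r_2(1-v-k_2u),\label{eq:q}\\
Z'-\lambda Z=v\big[\lambda(\sigma-c^*)+(r_2-\lambda^2s_2)v+r_2k_2u\big].
\label{eq:Z}
\end{gather}
Near $-\infty$, the ratio $-g/v$ is bounded below by a positive constant, because
$u\to1$. Lemma~\ref{lem:tools}(b) gives $V'-\sigma v>0$ there. So $Z>0$ near
$-\infty$.

\begin{lem}\label{lem:left}
For large $a$, we have $[V']\le0$ and $q>\mu$ on $(-\infty,0)$. In particular
$\hat v=v$ on $\R$ and $v(-\infty)=0$.
\end{lem}

\begin{proof}
If $[V']>0$, then $\sigma=c^*$ by \eqref{eq:alt}. So $Z'\ge\lambda Z$ and $Z$ jumps
upwards at $0$. This is impossible, since $Z$ is bounded and positive near
$-\infty$. Hence $[V']\le0$, and $q(0^-)\ge q(0^+)>\mu$ by Lemma~\ref{lem:right}
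and the inequality $p_\sigma\ge p_{c^*}$.

Suppose that there is a largest $\xi_0<0$ with $q(\xi_0)=\mu$. On $[\xi_0,0]$ we
have $v'\ge\nu v$, so $\hat v=v\le v_0$. Since $q'(\xi_0)\ge0$, equation
\eqref{eq:q} gives
\[
r_2\big(\theta-k_2u(\xi_0)\big)\le c^*\mu/d_2\le r_2\theta/2 .
\]
Thus $u(\xi_0)\ge\theta/(2k_2)$. By \eqref{eq:small}, $\hat v(\xi_0)=O(1/a)$, so
$\xi_0\le\xi_1$ for large $a$. Now \eqref{eq:harnack} gives
$r_2k_2u\ge\lambda\eta$ on $(-\infty,\xi_0]$. By \eqref{eq:Z}, $Z'\ge\lambda Z$
there, and so $Z(\xi_0)>0$. This means that
\[
q(\xi_0)>\sigma-\lambda\big(d_2+s_2v(\xi_0)\big)\ge\frac{r_2\theta}\lambda-\eta
\ge\frac{r_2\theta}{2\lambda}\ge\mu,
\]
a contradiction.
\end{proof}

\begin{prop}\label{prop:one}
Theorem~\ref{thm:exist} holds when $\beta_1\beta_2=0$.
\end{prop}

\begin{proof}
Suppose that $\sigma\to\sigma_0<c^*$ along a sequence $a\to+\infty$. Since
$uv\le M/a$, a subsequence of $v$ converges in $C^1_{\rm loc}((-\infty,0])$ to a
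solution $y\ge0$ of \eqref{eq:single}. By Lemmas~\ref{lem:right}
and~\ref{lem:left}, $y(0)=v_0$ and $\phi_2(y)'(0)\ge p_{\sigma_0}(v_0)$. The
backward orbit of $y$ cannot cross the graph of $p_{\sigma_0}$. This graph is
bounded away from $0$ over $(0,v_0]$, because $\gamma_2(\sigma_0)>0$. So $y$
vanishes at a finite point with nonzero slope, which contradicts $y\ge0$.

Therefore $\sigma\to c^*$. For large $a$, \eqref{eq:alt} and Lemma~\ref{lem:left}
give $[V']=0$. Hence $(u,v)$ is a front, with speed $c=-\sigma\to-c_2^*$.

It remains to prove that $\max u>1$. On $[0,\infty)$ we have $u\le C/a$ and
$J'\le C/a$. So for every $T>0$,
\[
0\le U(T)\le M+TJ(0)+C(T+T^2)/a .
\]
As $J(0)\le0$, this implies $J(0)\to0$ as $a\to+\infty$. Besides,
$J(-\infty)=-\sigma$. If $u\le1$ along a sequence $a\to+\infty$, then
\[
J(0)+\sigma=-\int_{-\infty}^0f\le
r_1k_1\int_{-\infty}^0\min\big(M/a,\,e^{\nu\xi}\big)\,d\xi\longrightarrow0,
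\]
which contradicts $\sigma\to c^*>0$.
\end{proof}

\section{A second front in the opposite direction}\label{sec:fast}

We keep $a_2=0$ and assume \eqref{eq:LN}. Proposition~\ref{prop:one} provides the
front with speed $c_-$. To find the other one, put $\varepsilon=1/a_1$,
$\xi=\sqrt{a_1}\,x$ and $c=\sigma\sqrt{a_1}$ with $\sigma>0$. Primes now denote
derivatives in $x$. Set
\[
G=r_2(k_2u+v-1),\qquad q=v'/v,\qquad
n=u+\sigma^{-1}\big(uv+\varepsilon\phi_1(u)\big)' .
\]
The differential equations of \eqref{eq:tw} become
\begin{equation}\label{eq:Se}
\begin{cases}
\big(v+\varepsilon\phi_1'(u)\big)u'=\sigma(n-u)-uvq,\\
\sigma n'=-f(u,v),\qquad v'=qv,\\
\varepsilon\phi_2'(v)q'=G-\sigma q-\varepsilon(d_2+4s_2v)q^2 .
\end{cases}
\end{equation}

We use Fenichel's theorem \cite{Fenichel,Jones} in the following form. Consider a
smooth system $y'=F_1(y,q,\varepsilon)$, $\varepsilon q'=F_2(y,q,\varepsilon)$ with
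$q\in\R$. Assume that, at $\varepsilon=0$, we have $F_2=0$ and
$\partial_qF_2\ne0$ on a graph $q=q_0(y)$ over a compact box.
\begin{itemize}
\item For small $\varepsilon>0$ there is a locally invariant graph, the slow
manifold, which is $O(\varepsilon)$-close to $q_0$ in $C^1$. It contains the nearby
equilibria lying over the interior of the box.
\item If $\partial_qF_2<0$, a neighbourhood of the slow manifold is foliated by
curves, the stable fibres, which are $O(\varepsilon)$-close in $C^1$ to segments
parallel to the $q$-axis. An orbit starting on a fibre is within
$Ce^{-x/(C\varepsilon)}$ of the orbit of its base point, as long as the latter
stays over the box.
\end{itemize}
These objects depend continuously on additional parameters.

\subsection{Reduced problem}

For $\varepsilon=0$ we have $q=G/\sigma$. On $\{v>0\}$, system \eqref{eq:Se}
reduces to
\begin{equation}\label{eq:S0}
(uv)'=\sigma(n-u),\qquad\sigma n'=-f(u,v),\qquad\sigma v'=vG .
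\end{equation}
At the equilibrium $E$ given by $(u,n,v)=(0,0,1)$, the eigenvalues are $r_2/\sigma$
and the two roots of $X^2+\sigma X-r_1(k_1-1)$. Exactly one is negative. It has an
eigenvector along which $u>0$, $n<0$, $v<1$ and $G>0$. Let $\Gamma_\sigma$ be the
corresponding branch of the stable manifold. We follow it backwards from $E$.

In the region $\Omega=\{u>\max(1,n)\}$ we have $G>0$, $u'<0$ and $n'>0$. So
$\Omega$ is backward invariant. The \emph{initial arc} of $\Gamma_\sigma$ is the
part covered before $G$ vanishes or the orbit enters $\Omega$. On this arc, $v'>0$,
$0<v<1$ and $u>(1-v)/k_2>0$. We also have
\[
(n+uv)'\ge\sigma(n+uv)+\frac{r_1}\sigma u(u-1)-2\sigma u\ge\sigma(n+uv)-C .
\]
Since $n+uv$ tends to $0$ at $+\infty$, it is at most $C/\sigma$. So $u$, $n'$ and
$v'/v$ are bounded on the initial arc, locally uniformly in $\sigma>0$. Exactly one
of three cases therefore occurs:
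\begin{itemize}
\item the arc ends at a point where $G=0$, and we write $\sigma\in\mathcal A$;
\item the arc ends by entering $\Omega$, and we write $\sigma\in\mathcal B$;
\item the arc is defined for all $x\in\R$.
\end{itemize}

Let $v^*=(k_2-1)/(k_1k_2-1)<1/k_1$. If $G>0$, $u>0$ and $v\ge v^*$, then $f<0$, so
$n'>0$. Since $n(+\infty)=0$,
\begin{equation}\label{eq:nneg}
n<0\quad\text{wherever $v\ge v^*$ on the initial arc, end point included.}
\end{equation}

\begin{lem}\label{lem:open}
If $\sigma\in\mathcal A$, then $u<n$ at the end of the initial arc. The sets
$\mathcal A$ and $\mathcal B$ are open.
\end{lem}

\begin{proof}
Let $\sigma\in\mathcal A$. At the end point, $v'=0$, $vu'=\sigma(n-u)$ and
$G'=r_2k_2u'\ge0$. Suppose that $u'=0$. Then $n=u>0$, $v''=0$ and
$G''=r_2k_2u''\ge0$. Hence $f=-vu''\le0$. Together with $G=0$, this gives
$v\ge v^*$, which contradicts \eqref{eq:nneg}.

So $u<n$ and the crossing of $\{G=0\}$ is transversal. It persists for nearby
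$\sigma$, and the nearby orbits cannot have entered $\Omega$ before, since $\Omega$
is backward invariant. Thus $\mathcal A$ is open. Finally, reaching $\Omega$ with
$G>0$ all along is an open condition.
\end{proof}

\begin{lem}\label{lem:ends}
Large values of $\sigma$ belong to $\mathcal B$, and small values belong to
$\mathcal A$.
\end{lem}

\begin{proof}
Consider the part of the initial arc where $v\ge1/k_1$. By \eqref{eq:nneg}, we have
$u'\le-\sigma u$ there, and $\sigma v'\le r_2k_2u$. Integrating up to $+\infty$
gives $1-v\le r_2k_2u/\sigma^2$. For large $\sigma$, this keeps $G>0$ and
$v>1/k_1$ as long as $u\le2$. Since $u$ grows exponentially backwards and $n<0$,
the orbit enters $\Omega$.

For small $\sigma$, use the variables $z=uv$ and $J=\sigma n$:
\[
z'=J-\sigma z/v,\qquad J'=-f(z/v,v),\qquad\sigma v'=r_2\big(k_2z-v(1-v)\big).
\]
Fenichel's theorem applies, with small parameter $\sigma$, to compact parts of the
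graph $\{k_2z=v(1-v),\ v>\frac12\}$. On this graph the limiting equation is
$z''+f=0$. In terms of $t=1-v$,
\[
z=\frac{t(1-t)}{k_2},\qquad
f=\frac{r_1t}{k_2}\Big(1-k_1+\big(k_1-\tfrac1{k_2}\big)t\Big).
\]
So $z=0$ is a saddle, and for $t>0$ the function $f$ changes sign once, from
negative to positive. Moreover, by \eqref{eq:LN},
\[
\int_{t=0}^{t=1/2}f\,dz=\frac{r_1}{96k_2^2}\Big(4-3k_1-\frac1{k_2}\Big)>0 .
\]
Hence the saddle has a homoclinic loop contained in $\{0<t<\frac12\}$. For small
$\sigma$, the branch $\Gamma_\sigma$ lies in the slow manifold and follows this loop
beyond its turning point. Then $v$ is not monotone along $\Gamma_\sigma$, so $G$
vanishes and $\sigma\in\mathcal A$.
\end{proof}

Fix $\sigma_1\in\mathcal A$ and $\sigma_2\in\mathcal B$ with $\sigma_1<\sigma_2$.
From now on $\sigma\in[\sigma_1,\sigma_2]$. Put
\[
\sigma_+=\inf\big(\mathcal B\cap[\sigma_1,\sigma_2]\big),\qquad
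\sigma_-=\sup\big(\mathcal A\cap[\sigma_1,\sigma_+]\big),\qquad
I=[\sigma_-,\sigma_+].
\]
The interval $I$, which may be a point, meets neither $\mathcal A$ nor
$\mathcal B$. It is approached from the left by points of $\mathcal A$ and from the
right by points of $\mathcal B$.

Let $D=u-n$. On initial arcs, $|vD'+\sigma D|\le Cv$. Since $v$ decreases
backwards, there is a constant $K$ with the following property.
\begin{itemize}
\item[(P)] If $|D|>Kv$ at a point of an initial arc, then backwards along the rest
of the arc, $D$ keeps its sign and $|D|$ grows at least exponentially.
\end{itemize}

\begin{lem}\label{lem:conn}
If $\sigma\in I$, then $|D|\le Kv$ on $\Gamma_\sigma$, and $(u,n,v)\to(1,1,0)$ as
$x\to-\infty$.
\end{lem}

\begin{proof}
The initial arc is defined on $\R$. As $u$ and $n'$ are bounded, $D$ grows at most
linearly. So $|D|\le Kv$ by (P), and the orbit is bounded.

Suppose that $v(-\infty)>0$. On the $\alpha$-limit set $v$ is constant. This gives
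successively $G=0$, $u$ constant and positive, $n=u$, $f=0$ and $v=v^*$. But then
$n<0$ on the whole orbit by \eqref{eq:nneg}, a contradiction.

So $v\to0$ and $D\to0$. We get $-\sigma n'=r_1n(1-n)+o(1)$, with
$\liminf n\ge1/k_2$ because $G>0$. Hence $n\to1$.
\end{proof}

\subsection{A block near the state $(1,0)$}

Fenichel's theorem does not apply to \eqref{eq:Se} down to $v=0$, where the first
equation is singular as well. There we use Wa\.zewski's retract method (see
\cite{Conley}). Let $G_0=r_2(k_2-1)$ and $Q=\sigma q-G_0$, and define
\[
\mathcal N_0=\{|n-1|\le2\delta,\ |D|\le\delta,\ 0<v\le\bar v\},\qquad
\mathcal N=\mathcal N_0\times\{|Q|\le G_0/2\}.
\]
We choose $\delta<\frac14$ small and then $\bar v$ small, so that
$|G-G_0|\le G_0/4$ in $\mathcal N_0$ and $\max(K,k_1)\bar v<\delta$.

\begin{lem}\label{lem:block}
If $\bar v$ and $\varepsilon$ are small, a backward orbit of \eqref{eq:Se} can leave
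$\mathcal N$ only through the faces $|D|=\delta$ and $|Q|=G_0/2$. It leaves
transversally as soon as it meets one of them. The same holds for \eqref{eq:S0},
$\mathcal N_0$ and the faces $|D|=\delta$.
\end{lem}

\begin{proof}
In the block $q$ lies between two positive constants. So $v$ stays positive and
decreases exponentially backwards. On $n=1\pm2\delta$ we have $\pm(u-1)\ge\delta$,
hence $\pm n'>0$, and backward orbits enter. Finally,
\[
\big(v+\varepsilon\phi_1'(u)\big)D'=-\sigma D+O(v+\varepsilon),\qquad
\frac\varepsilon\sigma\phi_2'(v)Q'=G-G_0-Q+O(\varepsilon).
\]
So $DD'<0$ on $|D|=\delta$, and $QQ'<0$ on $|Q|=G_0/2$.
\end{proof}

\begin{lem}\label{lem:section}
There are $v_1\in(0,\bar v)$ and $\sigma_A<\sigma_B$ in $[\sigma_1,\sigma_2]$ with
the following properties.
\begin{enumerate}
\item For $\sigma\in[\sigma_A,\sigma_B]$, the branch $\Gamma_\sigma$ reaches the
level $v=v_1$ with $G>0$ all along. It does so at an interior point $P(\sigma)$ of
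$\mathcal N_0$, which depends continuously on $\sigma$.
\item The backward orbit of $P(\sigma_A)$ leaves $\mathcal N_0$ through
$D=-\delta$, and that of $P(\sigma_B)$ leaves through $D=\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in I$, Lemma~\ref{lem:conn} shows that $\Gamma_\sigma$ enters the
interior of $\mathcal N_0$. Once inside it stays there, since $|D|\le Kv<\delta$.
Being in the interior at a given level of $v$ is an open condition on $\sigma$. By
compactness, one level $v_1$ works for all $\sigma\in I$, and then for all $\sigma$
near $I$. We choose $\sigma_A\in\mathcal A$ and $\sigma_B\in\mathcal B$ in this
neighbourhood, on either side of $I$.

For $\sigma_A$, the orbit must leave $\mathcal N_0$, since $G>0$ there. By (P) and
Lemma~\ref{lem:open}, it cannot leave through $D=\delta$.

For $\sigma_B$, the orbit enters $\Omega$, where $D>0$ and $vD'\le-\sigma D$. So it
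cannot stay in $\mathcal N_0$. If it left through $D=-\delta$, it would still be on
its initial arc, and by (P) it would never enter $\Omega$.
\end{proof}

\subsection{Return to the full system}

Let $\mathcal Q=[\sigma_A,\sigma_B]\times[-G_0/2,G_0/2]$.

\begin{lem}\label{lem:fenichel}
For small $\varepsilon$ there is a continuous family of points
$\Psi_\varepsilon(\sigma,Q)\in\mathcal N$, indexed by $\mathcal Q$, such that:
\begin{enumerate}
\item the last coordinate of $\Psi_\varepsilon(\sigma,Q)$ is $Q$, and the first
three tend uniformly to $P(\sigma)$ as $\varepsilon\to0$;
\item along its forward orbit under \eqref{eq:Se}, we have $u,v>0$ and
$(u,v)\to(0,1)$;
\item its backward orbit does not leave $\mathcal N$ through $D=\delta$ if
$\sigma=\sigma_A$, nor through $D=-\delta$ if $\sigma=\sigma_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Fenichel's theorem to the graph $q=G/\sigma$, over a box in
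$\{v\ge v_1/2\}$ whose interior contains $E$ and the forward orbits of all the
points $P(\sigma)$. The slow manifold contains the equilibrium $(E,0)$, and the
flow on it is a $C^1$-small perturbation of \eqref{eq:S0}. So the stable manifold
of $E$ for this flow meets $v=v_1$ at a point $P_\varepsilon(\sigma)\to P(\sigma)$.
Along the orbit of this point $u\ge C^{-1}e^{-Cx}$ for $x\ge0$, because the stable
eigenvector has a positive $u$-component.

The fast equation is linear in $q$ at $\varepsilon=0$. Hence the stable fibres can
be extended over any bounded range of $q$, by flowing backwards for a time
$O(\varepsilon)$. Let $\Psi_\varepsilon(\sigma,Q)$ be the point with coordinate $Q$
on the fibre of $P_\varepsilon(\sigma)$. This gives (1) and the convergence in (2).
We have $u>0$ for $0\le x\le\sqrt\varepsilon$ because $u'$ is bounded, and for
$x\ge\sqrt\varepsilon$ because $Ce^{-x/(C\varepsilon)}<C^{-1}e^{-Cx}$. The
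positivity of $v$ follows from $v'=qv$.

To prove (3), take $\sigma=\sigma_A$. There is $T>0$ such that the orbit of
$P(\sigma_A)$ under \eqref{eq:S0} satisfies $D<\delta$ on $[-T,0]$ and
$D(-T)<-\delta$. Consider the backward orbit of $\Psi_\varepsilon(\sigma_A,Q)$, for
$x\ge-T$ and as long as it stays in $\mathcal N$. There $v$ is bounded below, $q$
and $(u',n',v')$ are bounded, and
\[
q-\frac G\sigma=-\frac\varepsilon\sigma\big(\phi_2'(v)q\big)'+O(\varepsilon).
\]
The equations for $(u,n,v)$ are affine in $q$. An integration by parts and
Gronwall's lemma show that $(u,n,v)$ stays within $o(1)$ of the orbit of
$P(\sigma_A)$, uniformly in $Q$. So the orbit leaves $\mathcal N$ before $-T$, at a
point where $D<\delta$. The case $\sigma=\sigma_B$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that the backward orbits of all the points $\Psi_\varepsilon(\sigma,Q)$
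leave $\mathcal N$. By Lemma~\ref{lem:block}, the value of $(D,Q)$ at the exit point
is a continuous function on $\mathcal Q$. It takes its values in the boundary of
$[-\delta,\delta]\times[-G_0/2,G_0/2]$. Identify both rectangles with $[-1,1]^2$ by
increasing affine maps in each coordinate, and call this function $\Theta$.

By Brouwer's theorem there is $p\in[-1,1]^2$ with $\Theta(p)=-p$. This point lies
on the boundary. If $p_2=\pm1$, the exit is immediate and $\Theta_2(p)=p_2$, a
contradiction. If $p_1=\pm1$, the equality $\Theta_1(p)=-p_1$ contradicts
Lemma~\ref{lem:fenichel}(3).

So one of these backward orbits stays in $\mathcal N$ forever. Along it, $v$ is
positive and tends to $0$, $q$ is bounded, and $|u-1|\le3\delta<1$. Every limit of
translates of $u$ at $-\infty$ solves
$\varepsilon\phi_1(y)''+\sigma y'+r_1y(1-y)=0$, which is \eqref{eq:single} after
rescaling. By Lemma~\ref{lem:tools}(a), $u(-\infty)=1$. With
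Lemma~\ref{lem:fenichel}(2), this orbit is a front. Its speed is
$c_+=\sigma\sqrt{a_1}$, with $\sigma\in[\sigma_1,\sigma_2]$.
\end{proof}

\section{Conclusion}

Of the three properties of the classical bistable front, existence persists far
enough along every ray of cross-diffusion rates, while monotonicity and uniqueness
fail. In particular, the direction of one front of \eqref{eq:skt} is not enough to
name the invader.

Several questions are left open. We have not proved existence for cross-diffusion
rates of intermediate size. We do not know the exact set of coefficients for which
the speed is unique, since \eqref{eq:LN} is only a sufficient condition for
non-uniqueness. Finally, we have not studied stability, and it would be interesting
to know which initial data, if any, select each of the two fronts of
Theorem~\ref{thm:two}.

\end{document}
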